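# Twisting Hopf algebroids: when the antipode survives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Škoda proved that a Drinfeld–Xu twist $F$ carries a bijective antipode $S$ to an antipode, provided $V_F=S(F^1)F^2$ is invertible. We remove the bijectivity assumption and replace the condition on $V_F$ by a strictly weaker one, which is necessary and sufficient for a conjugate of $S$ to be an antipode. Under flatness over the base, we show that every twist preserves Schauenburg's Hopf condition, and we classify the bijective antipodes of the twisted bialgebroid. One exists whenever the twisted base is Frobenius. Finally, we show that $V_F$ need not be invertible: a twist of a nine-dimensional Hopf algebroid has no antipode at all.

## 1. Introduction

Let $H$ be a left bialgebroid over an algebra $R$, with source $\alpha$, target $\beta$ and counit $\epsilon$. Xu [X] showed that a twist $F=F^1\otimes F^2$ produces a bialgebroid $H_F$ over a new base $R_F$.

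**Known results.** To my knowledge, the best result on antipodes of $H_F$ is Škoda's theorem [Š]:

> If $H$ has a bijective antipode $S$ and $V_F=S(F^1)F^2$ is invertible, then $V_F^{-1}S(-)V_F$ is a bijective antipode of $H_F$.

That paper leaves open whether $V_F$ is always invertible. It also asks how to twist Böhm's Hopf algebroids when $S$ is not bijective. For the dual operation, cotwisting the product, Han and Majid [HM] proved that Schauenburg's Hopf condition [Sch] is preserved. That condition does not imply the existence of an antipode, by Krähmer and Rovi [KR].

**New results.** The terminology is recalled in §2. "Hopf algebroid" is meant in Böhm's sense, so antipodes need not be bijective. We call $H$ *$\beta$-flat* if it is flat as a left $\beta(R)$-module, and define *$\alpha$-flat* likewise.

**Theorem A.** *Let $H$ be any Hopf algebroid with antipode $S$, and let $F$ be a twist of its left bialgebroid. For $a\in R$ put*
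$$V_a=S(F^1)\,\beta(a)\,F^2 .$$

1. *If $V_a$ is invertible, then $H_F$ is the left bialgebroid of a Hopf algebroid with antipode $V_a^{-1}S(-)V_a$.*
2. *Conversely, suppose $U^{-1}S(-)U$ is an antipode of $H_F$ for a unit $U\in H$. Then $V_{\epsilon(U)}$ is invertible and gives the same antipode.*

Škoda's theorem is part 1 with $S$ bijective and $a=1$. The proof constructs the twisted right bialgebroid explicitly. The next theorem puts no condition on the twist.

**Theorem B.** *If a left bialgebroid $H$ is left Hopf and $\beta$-flat, then $H_F$ is left Hopf for every twist $F$. If $H$ is anti-left Hopf and $\alpha$-flat, then every $H_F$ is anti-left Hopf.*

**Theorem C.** *Let $F$ be a twist of $H$.*

1. *If $H$ is a $\beta$-flat Hopf algebroid, then $V_a$ is invertible in $H$ if and only if it acts bijectively on $R$. In particular, $V_F$ is invertible whenever the twist leaves the target map unchanged.*
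2. *Let $H$ be left and anti-left Hopf (for example, with a bijective antipode), and both $\alpha$-flat and $\beta$-flat. The bijective antipodes of $H_F$ correspond bijectively to the isomorphism classes of pairs $(\Omega,e)$, where $\Omega$ is a right $H$-module, $e\in\Omega$, and the maps $r\mapsto e\alpha_F(r)$ and $r\mapsto e\beta_F(r)$ are bijections $R\to\Omega$.*
3. *Under the hypotheses of part 2, $H_F$ has a bijective antipode whenever $R_F$ is a Frobenius algebra.*

**Theorem D.** *Let $A$ be an algebra of finite dimension $n\ge1$ over a field $k$. The Hopf algebroid $H=M_n(k)$ over $k^n$, with transposition as antipode, has a twist $F$ with $R_F\cong A$ for which the following are equivalent:*

1. *$A$ is Frobenius;*
2. *some $V_a$ is invertible;*
3. *$H_F$ has an antipode;*
4. *some algebra anti-endomorphism $S'$ of $H$ satisfies $S'\beta_F=\alpha_F$.*

So $V_F$ is not always invertible, and the hypothesis of Theorem A(1) cannot be deleted. The Frobenius algebras in Theorem C(3) cannot be replaced by any larger class of finite-dimensional algebras. Section 6 also gives an example where $V_F$ is singular but Theorem A applies.

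Theorem A uses no flatness. I do not know whether flatness can be removed from Theorem B.

## 2. Preliminaries

All algebras are unital algebras over a field $k$, and $\otimes=\otimes_k$. Summation signs are omitted.

### 2.1. Bialgebroids

Let $(H,\alpha,\beta,\Delta,\epsilon)$ be a left $R$-bialgebroid [B], with $\Delta(h)=h_1\otimes h_2$. Let $I$ be the right ideal of $H\otimes H$ generated by all $\beta(r)\otimes1-1\otimes\alpha(r)$. For left $H$-modules put
$$M\diamond N=(M\otimes N)/I(M\otimes N).$$
We have $\Delta(h)I\subset I$, $\Delta(\alpha(r))=\alpha(r)\otimes1$ and $\Delta(\beta(r))=1\otimes\beta(r)$. Thus elements of $H\diamond H$ can be multiplied on the left by $\Delta(H)$ and on the right by $H\otimes H$.

Left $H$-modules form a monoidal category under $\diamond$, and $(H,\Delta,\epsilon)$ is a coalgebra in it. The unit object is $R$, with
$$h\triangleright r=\epsilon(h\alpha(r))=\epsilon(h\beta(r)),\qquad \epsilon(gh)=g\triangleright\epsilon(h).$$

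Write $\otimes_\alpha$ and $\otimes_\beta$ for tensor products over the subalgebras $\alpha(R)$ and $\beta(R)$. We call $H$ *left Hopf* [Sch] if
$$\lambda:H\otimes_\beta H\to H\diamond H,\qquad h\otimes g\mapsto h_1\otimes h_2g$$
is bijective. We call it *anti-left Hopf* if $H\otimes_\alpha H\to H\diamond H$, $h\otimes g\mapsto h_1g\otimes h_2$, is bijective. Passing to the co-opposite bialgebroid exchanges the two conditions.

### 2.2. Twists

Let $F\in H\diamond H$, and let $f$ denote a second copy of $F$. Suppose that $\alpha(\epsilon F^1)F^2=1=\beta(\epsilon F^2)F^1$ and
$$F^1_1f^1\otimes F^1_2f^2\otimes F^2=F^1\otimes F^2_1f^1\otimes F^2_2f^2\quad\text{in }H\diamond H\diamond H.\tag{1}$$
Then $R_F$ is $R$ with the product $r\star s=(F^1\triangleright r)(F^2\triangleright s)$, and
$$\alpha_F(r)=\alpha(F^1\triangleright r)F^2,\qquad \beta_F(r)=\beta(F^2\triangleright r)F^1 .$$
Letting the first, second or third leg of (1) act on $r$ gives, respectively,
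$$\begin{gathered}
\Delta(\alpha_F(r))F=F(\alpha_F(r)\otimes1),\qquad F(\beta_F(r)\otimes1)=F(1\otimes\alpha_F(r)),\\
\Delta(\beta_F(r))F=F(1\otimes\beta_F(r)).
\end{gathered}\tag{2}$$

Define $I_F$ and $\diamond_F$ using $\alpha_F,\beta_F$. There are natural maps
$$F^\#:M\diamond_FN\to M\diamond N,\qquad m\otimes n\mapsto F^1m\otimes F^2n .$$
Following Xu, $F$ is a *twist* if $F^\#$ is bijective for $M=N=H$. Tensoring over $H\otimes H$ then shows that
$$F:X/I_FX\to X/IX\quad\text{is bijective for every left }H\otimes H\text{-module }X.\tag{3}$$

Xu's theorem [X, Theorem 4.14] says that $H_F=(H,\alpha_F,\beta_F,\Delta_F,\epsilon)$ is a left $R_F$-bialgebroid, where $F\Delta_F(h)=\Delta(h)F$. The action $\triangleright$ is unchanged. The isomorphisms $F^\#$ are $H$-linear. They respect associativity by (1), and they respect units by the definitions of $\alpha_F$ and $\beta_F$.

### 2.3. Hopf algebroids

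A Hopf algebroid [B, Definition 4.1] consists of a left bialgebroid, a right bialgebroid on the same algebra, and a linear map $S$. The target of the right bialgebroid must have image $\alpha(R)$, and its source must have image $\beta(R)$. We identify the right base with $R^{op}$ so that the target is $\alpha$. The source is then $\sigma=\beta\theta$ for an automorphism $\theta$ of $R$.

Let $\partial$ be the right counit. The right coproduct $\delta(h)=h^{(1)}\otimes h^{(2)}$ takes values in $H\bullet H=(H\otimes H)/J$, where $J$ is the left ideal generated by all $\sigma(r)\otimes1-1\otimes\alpha(r)$. The right bialgebroid axioms say exactly that
$$H^\circ=(H^{op},\sigma,\alpha,\delta^{\rm flip},\partial)$$
is a left $R$-bialgebroid. In particular $J\delta(h)\subset J$, $\delta(\alpha(r))=\alpha(r)\otimes1$ and $\delta(\beta(r))=1\otimes\beta(r)$. The remaining axioms are:

- **(H1)** $(\Delta\otimes1)\delta=(1\otimes\delta)\Delta$ and $(1\otimes\Delta)\delta=(\delta\otimes1)\Delta$;
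- **(H2)** $S(\beta(r)h\alpha(s))=\sigma(s)S(h)\alpha(r)$;
- **(H3)** $S(h_1)h_2=\sigma(\partial h)$ and $h^{(1)}S(h^{(2)})=\alpha(\epsilon h)$.

An *antipode* of a left bialgebroid is a map $S$ belonging to such a structure. We use the following standard facts.

By [B, Proposition 4.4], $S:H\to H^\circ$ is a morphism of $R$-bialgebroids. That is, $S$ is an algebra anti-homomorphism with
$$S\alpha=\sigma,\qquad S\beta=\alpha,\qquad \partial S=\epsilon,\qquad \delta(Sh)=Sh_2\otimes Sh_1 .$$
The same proposition gives $\Delta(Sh)=Sh^{(2)}\otimes Sh^{(1)}$. A Hopf algebroid is left Hopf, with $\lambda^{-1}(h\otimes g)=h^{(1)}\otimes S(h^{(2)})g$ [B, §4.6].

From these facts, (H1), (H3) and the counit axioms we obtain
$$\Delta(Sh_1)(h_2\otimes1)=\sigma(\partial h^{(2)})\otimes Sh^{(1)}=1\otimes Sh\quad\text{in }H\diamond H,\tag{4}$$
$$(Sh_1\otimes1)\,\delta(h_2)=\sigma(\partial h^{(1)})\otimes h^{(2)}=1\otimes h\quad\text{in }H\bullet H.\tag{5}$$

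By [BS, Definition 4.1 and Proposition 4.2], an algebra anti-automorphism $S$ is an antipode if and only if
$$S\beta=\alpha,\qquad\Delta(Sh_1)(h_2\otimes1)=1\otimes Sh,\qquad \Delta(S^{-1}h_2)(1\otimes h_1)=S^{-1}h\otimes1.\tag{6}$$
This is the definition used in [Š]. In this case $S^{-1}$ is an antipode of the co-opposite bialgebroid, so $H$ is also anti-left Hopf.

## 3. Proof of Theorem A(1)

In this section $H$ is a Hopf algebroid and $F$ is a twist.

### 3.1. The elements $V_a$

The counit axiom gives $\epsilon(S(g_1)g_2)=\epsilon(S(g_1)\alpha(\epsilon g_2))=\epsilon(Sg)$. By (H3), therefore,
$$\epsilon S=\theta\partial,\qquad S(g_1)g_2=\beta(\epsilon Sg).\tag{7}$$
It follows that $\epsilon S^2=\theta\epsilon$. Since $S^2\alpha=\alpha\theta$, we get $\theta(h\triangleright r)=S^2h\triangleright\theta(r)$.

Let $\Omega_S$ be $R$ with the right $H$-action $a\cdot h=S(h)\triangleright a$. Then $a\cdot\beta(r)=ra$ and $a\cdot\alpha(r)=a\theta(r)$. Define
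$$\langle\ ,\ \rangle:\Omega_S\times(H\diamond H)\to H,\qquad\langle a,x\otimes y\rangle=S(x)\beta(a)y .$$
This is well defined because $S\beta=\alpha$ and $\alpha(R)$ commutes with $\beta(a)$. Taking $g=\beta(a)h$ in (7) gives $S(h_1)\beta(a)h_2=\beta(a\cdot h)$. Hence
$$\langle a,\Delta(h)\xi\rangle=\langle a\cdot h,\xi\rangle,\qquad \langle a,\xi(x\otimes y)\rangle=S(x)\langle a,\xi\rangle y.\tag{8}$$
By definition, $V_a=\langle a,F\rangle$.

**Lemma 3.1.** *For all $a,r\in R$,*
$$S(\beta_F(r))V_a=V_a\alpha_F(r),\qquad V_a\beta_F(r)=V_{a\cdot\beta_F(r)},\qquad S(\alpha_F(r))V_a=V_{a\cdot\alpha_F(r)},\tag{9}$$
$$a\cdot\beta_F(r)=V_a\triangleright r,\qquad a\cdot\alpha_F(r)=S(V_a)\triangleright\theta(r).\tag{10}$$
*In particular $\epsilon(V_a)=\epsilon(SV_a)=a$.*

*Proof.* For (9), apply $\langle a,-\rangle$ to (2) and use (8). For (10),
$$a\cdot\beta_F(r)=SF^1\triangleright\big((F^2\triangleright r)a\big)=V_a\triangleright r,$$
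$$a\cdot\alpha_F(r)=SF^2\triangleright\big(a\,\theta(F^1\triangleright r)\big)=\big(S(F^2)\alpha(a)S^2(F^1)\big)\triangleright\theta(r)=S(V_a)\triangleright\theta(r).$$
The last assertion is the case $r=1$. ∎

Define two elements of $H\bullet H$:
$$G=SF^2\otimes SF^1,\qquad W=(SF^1\otimes1)\,\delta(F^2).$$
We apply four maps on $H\diamond H\diamond H$ to the cocycle identity:
$$\begin{aligned}
\psi_1(x\otimes y\otimes z)&=\Delta(Sx)(y\otimes z)&&\in H\diamond H,\\
\psi_2(x\otimes y\otimes z)&=(Sy\otimes Sx)\,\delta(z)&&\in H\bullet H,\\
\psi_3(x\otimes y\otimes z)&=\Delta(Sx)(y\otimes z^{(1)})\otimes z^{(2)}&&\in H\diamond H\bullet H,\\
\psi_4(x\otimes y\otimes z)&=S(x)y^{(1)}\otimes y^{(2)}\otimes z&&\in H\bullet H\diamond H.
\end{aligned}$$
They respect both balancing relations. This follows from $S\beta=\alpha$, $S\alpha=\sigma$, the inclusions $\Delta(h)I\subset I$ and $J\delta(h)\subset J$, and the values of $\Delta,\delta$ on $\alpha(R),\beta(R)$. The map $\psi_1$ is Škoda's $\delta_S$. The case $a=1$ of the first identities in (9) and (11) also occurs in [Š].

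**Lemma 3.2.** *For every $a\in R$,*
$$\Delta(V_a)F=\Delta(SF^1)(F^2\otimes V_a),\qquad G\,\delta(V_a)=(1\otimes V_a)W.\tag{11}$$

*Proof.* Put $P=F^1\otimes\beta(a)F^2$, so that $V_a=S(P^1)P^2$. Multiplying the third leg of (1) on the left by $\beta(a)$ gives
$$P^1_1F^1\otimes P^1_2F^2\otimes P^2=P^1\otimes P^2_1F^1\otimes P^2_2F^2 .$$
The map $\psi_1$ sends the right side to $\Delta(V_a)F$. By (4), it sends the left side to
$$\Delta(SF^1)\,\Delta(S(P^1_1))(P^1_2F^2\otimes P^2)=\Delta(SF^1)(F^2\otimes V_a).$$
The map $\psi_2$ sends the left side to $G\,\delta(SP^1)\delta(P^2)=G\,\delta(V_a)$. By (5), it sends the right side to
$$(SF^1\otimes SP^1)\,(S(P^2_1)\otimes1)\,\delta(P^2_2)\,\delta(F^2)=(SF^1\otimes V_a)\,\delta(F^2).\qquad∎$$

### 3.2. The new right bialgebroid

Now suppose that $V=V_a$ is invertible, and put $S'=V^{-1}S(-)V$. Lemma 3.1 gives
$$S'\beta_F=\alpha_F,\qquad \sigma':=S'\alpha_F=\beta_F\theta',\qquad\text{where }\theta'(r)=V^{-1}S(V)\triangleright\theta(r).\tag{12}$$
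Since $S(V)$ is a unit, $\theta'$ is bijective. So $\sigma'$ has image $\beta_F(R)$, as required, and (H2) holds for $S'$.

Because $S:H\to H^\circ$ is a morphism of $R$-bialgebroids, $(S\otimes S)F$ is a counital cocycle of $H^\circ$. Its twisted base is $R_F$, and its twisted source and target are $S\alpha_F$ and $S\beta_F$. It is a twist by (3), applied to $X=H^\circ\otimes H^\circ$ with $H\otimes H$ acting through $S\otimes S$.

Xu's theorem for $H^\circ$ therefore gives a right bialgebroid on $H$ with source $S\alpha_F$, target $S\beta_F$, counit $\partial$, and a coproduct $\delta_G:H\to H\bullet_GH$. Right multiplication by $G$ is a bijection $H\bullet_GH\to H\bullet H$, and $\delta_G(h)G=G\delta(h)$.

Transport this structure along the automorphism $h\mapsto V^{-1}hV$. The resulting right bialgebroid has source $\sigma'$, target $\alpha_F$, counit $\partial'(h)=\partial(VhV^{-1})$, and a coproduct $\delta':H\to H\bullet'H$. Put
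$$K=(V^{-1}\otimes V^{-1})\,G\,\delta(V)=(V^{-1}\otimes1)W,$$
where the second equality is (11). Then
$$H\bullet'H\to H\bullet H,\ \ \zeta\mapsto\zeta K\ \text{ is bijective, and }\ \delta'(h)K=K\delta(h).\tag{13}$$
Indeed, this map is the composite of the three bijections
$$\zeta\mapsto(V\otimes V)\zeta(V^{-1}\otimes V^{-1}),\qquad \zeta\mapsto\zeta G,\qquad \zeta\mapsto(V^{-1}\otimes V^{-1})\zeta\,\delta(V).$$
They send $\delta'(h)$ successively to $\delta_G(VhV^{-1})$, $G\delta(VhV^{-1})$ and $K\delta(h)$.

It remains to verify (H1) and (H3).

### 3.3. Axiom (H1)

For $\xi\in H\diamond H$ and $\zeta\in H\bullet H$, multiply representatives to define
$$\begin{aligned}
p(\xi,\zeta)&=(\xi\otimes1)(1\otimes\zeta),& q(\xi,\zeta)&=(\Delta\otimes1)(\zeta)\,(1\otimes\delta)(\xi)&&\text{in }H\diamond H\bullet H,\\
p'(\xi,\zeta)&=(1\otimes\xi)(\zeta\otimes1),& q'(\xi,\zeta)&=(1\otimes\Delta)(\zeta)\,(\delta\otimes1)(\xi)&&\text{in }H\bullet H\diamond H.
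\end{aligned}$$
These are independent of representatives, since $I$ is a right ideal, $J$ is a left ideal, $\Delta(H)I\subset I$ and $J\delta(H)\subset J$.

For the same reasons, $H\diamond H\bullet H$ admits left multiplication by $\Delta(x)\otimes y$ and right multiplication by $x\otimes\delta(y)$. Likewise $H\bullet H\diamond H$ admits left multiplication by $x\otimes\Delta(y)$ and right multiplication by $\delta(x)\otimes y$. Hence (H1) for $H$ gives
$$q(\Delta(h)\xi,\zeta)=q(\xi,\zeta\delta(h)),\qquad q'(\Delta(h)\xi,\zeta)=q'(\xi,\zeta\delta(h)).\tag{14}$$

The following lemma is the compatibility between the left and right twists.

**Lemma 3.3.** *We have $p(F,K)=q(F,K)$ and $p'(F,K)=q'(F,K)$.*

*Proof.* By (H1), $\psi_3$ sends the right side of (1) to $q(F,W)=(\Delta(V)\otimes1)\,q(F,K)$. By (4) and (11), it sends the left side to
$$\Delta(Sf^1)(f^2\otimes W^1)\otimes W^2=p\big(\Delta(Sf^1)(f^2\otimes V),K\big)=(\Delta(V)\otimes1)\,p(F,K).$$
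Cancelling $\Delta(V)\otimes1$ proves the first identity.

By (H1), $\psi_4$ sends the right side of (1) to $q'(F,W)$. By (5), it sends the left side to
$$S(f^1)(f^2)^{(1)}\otimes F^1(f^2)^{(2)}\otimes F^2=p'(F,W).$$
Multiplying the first leg on the left by $V^{-1}$ proves the second identity. ∎

Consider
$$\Theta:H\diamond_FH\bullet'H\to H\diamond H\bullet H,\qquad x\otimes y\otimes z\mapsto F^1x\otimes F^2yK^1\otimes zK^2 .$$
Identify $H\diamond H\bullet H$ with $(H\diamond H)\otimes_H(H\bullet H)$, and similarly for the domain. Then $\Theta$ is the tensor product of $F^\#$ and the map in (13), so it is bijective.

Choose representatives $\xi$ of $\Delta_F(h)$ and $\zeta$ of $\delta'(h)$. The relation $F\Delta_F(-)=\Delta(-)F$, together with (13) and Lemma 3.3, gives
$$\begin{aligned}
\Theta\big((\Delta_F\otimes1)\delta'(h)\big)&=(\Delta\zeta^1\otimes\zeta^2)\,p(F,K)=q(F,\zeta K)=q(F,K\delta(h)),\\
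\Theta\big((1\otimes\delta')\Delta_F(h)\big)&=p(F,K)\,(\xi^1\otimes\delta\xi^2)=q(F\xi,K)=q(\Delta(h)F,K).
\end{aligned}$$
These agree by (14).

In the same way, $\Theta'(x\otimes y\otimes z)=xK^1\otimes F^1yK^2\otimes F^2z$ is a bijection $H\bullet'H\diamond_FH\to H\bullet H\diamond H$, and
$$\begin{aligned}
\Theta'\big((1\otimes\Delta_F)\delta'(h)\big)&=(\zeta^1\otimes\Delta\zeta^2)\,p'(F,K)=q'(F,K\delta(h)),\\
\Theta'\big((\delta'\otimes1)\Delta_F(h)\big)&=p'(F,K)\,(\delta\xi^1\otimes\xi^2)=q'(\Delta(h)F,K).
\end{aligned}$$
These also agree by (14). This proves (H1).

### 3.4. Axiom (H3)

Keep $\xi$ and $\zeta$ as above. By (9) and (10), $V_b=V\beta_F(V^{-1}\triangleright b)$ for every $b\in R$. So (8) gives
$$S'(\xi^1)\xi^2=V^{-1}\langle a,F\xi\rangle=V^{-1}\langle a,\Delta(h)F\rangle=V^{-1}V_{a\cdot h}=\beta_F\big(V^{-1}S(h)\triangleright a\big).$$
On the other hand, by (7), (12) and $\epsilon(SV)=a$,
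$$\theta'\partial'(h)=V^{-1}S(V)\triangleright\epsilon\big(S(VhV^{-1})\big)=\epsilon\big(V^{-1}S(h)S(V)\big)=V^{-1}S(h)\triangleright a .$$
Thus $S'(\xi^1)\xi^2=\sigma'(\partial'h)$, which is the first half of (H3).

For the second half, define $\nu:H\bullet H\to H\diamond H$ by $\nu(x\otimes y)=\Delta(x)(1\otimes Sy)$. The formula for $\lambda^{-1}$ says that $\nu(\delta h)=h\otimes1$. Hence, for $\eta\in H\bullet H$,
$$\nu((x\otimes y)\eta)=\Delta(x)\nu(\eta)(1\otimes Sy),\qquad \nu(\eta\,\delta(h))=\nu(\eta)(h\otimes1).$$
By (11),
$$\nu(K)=\Delta(V^{-1}SF^1)(F^2\otimes1)=F(1\otimes V^{-1}).$$
Apply $\nu$ to $\zeta K=K\delta(h)$ and multiply on the right by $1\otimes V$. This gives
$$\Delta(\zeta^1)F(1\otimes S'\zeta^2)=F(h\otimes1).$$
Since $F^\#$ is injective, $\Delta_F(\zeta^1)(1\otimes S'\zeta^2)=h\otimes1$ in $H\diamond_FH$. Applying $x\otimes y\mapsto\alpha_F(\epsilon x)y$ yields $\zeta^1S'(\zeta^2)=\alpha_F(\epsilon h)$. This completes the proof of Theorem A(1). ∎

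## 4. Proof of Theorem B

Let $H$ be left Hopf and $\beta$-flat; no antipode is assumed. Put $B=H\otimes_{\beta_F}H$, an $H$-bimodule, and let $\lambda_F$ be the Galois map of $H_F$. We must show that
$$\gamma=F^\#\lambda_F:B\to H\diamond H,\qquad h\otimes g\mapsto\Delta(h)F(1\otimes g)$$
is bijective. The idea is to make $B$ a Hopf module over the *untwisted* bialgebroid. Steps 2 and 3 then follow the pattern of the fundamental theorem of Hopf modules. For left Hopf algebroids, that theorem and the bijectivity in Step 2 are treated by Chemla [C]; we give the arguments we need.

**Step 1: a coaction on $B$.** Let $\Phi(N)=H\otimes_{\beta_F}N$, a right exact endofunctor of left $H$-modules. Then $B=\Phi(H)$, and $\Phi(R)=H$ via $h\otimes r\mapsto h\beta_F(r)$.

The map $N\diamond_FQ\to\Phi(N)\diamond_FQ$, $n\otimes q\mapsto(1\otimes n)\otimes q$, is well defined and $\beta_F(R)$-linear. It therefore extends to a natural $H$-linear map
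$$c^F_{N,Q}:\Phi(N\diamond_FQ)\to\Phi(N)\diamond_FQ .$$
Checking on generators gives
$$c^F_{N,Q\diamond_FQ'}=(c^F_{N,Q}\diamond_F1)\,c^F_{N\diamond_FQ,Q'},\qquad c^F_{N,R}=\mathrm{id},\qquad c^F_{R,H}=\lambda_F .$$
Define $c_{N,Q}=F^\#\circ c^F_{N,Q}\circ\Phi(F^\#)^{-1}:\Phi(N\diamond Q)\to\Phi(N)\diamond Q$. Since $F^\#$ is natural and respects associativity and units,
$$c_{N,Q\diamond Q'}=(c_{N,Q}\diamond1)\,c_{N\diamond Q,Q'},\qquad c_{N,R}=\mathrm{id},\qquad c_{R,H}=\gamma.\tag{15}$$

Put
$$\rho=c_{H,H}\,\Phi(\Delta):B\to B\diamond H,\qquad \pi=\Phi(\epsilon):B\to H,$$
and write $\rho(b)=b_0\otimes b_1$. By naturality of $c$ and (15),
$$(\rho\diamond1)\rho=c_{H,H\diamond H}\,\Phi((\Delta\diamond1)\Delta)=(1\diamond\Delta)\rho,\qquad(1\diamond\epsilon)\rho=\mathrm{id},\qquad(\pi\diamond1)\rho=\gamma.\tag{16}$$
Right multiplications are endomorphisms of the left module $H$. So naturality also gives
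$$\rho(by)=b_0y_1\otimes b_1y_2\tag{17}$$
for every representative $y_1\otimes y_2$ of $\Delta(y)$. Taking $y=0$ shows that $\rho(b)I=0$.

**Step 2: the map $\Lambda:B\otimes_\beta H\to B\diamond H$, $b\otimes y\mapsto b_0\otimes b_1y$, is bijective.** It is well defined by (17). Consider
$$0\to B\xrightarrow{\ \rho\ }B\diamond H\xrightarrow{\ d\ }B\diamond H\diamond H,\qquad d=\rho\diamond1-1\diamond\Delta .$$
The left $H$-linear maps $s_0=1\diamond\epsilon$ and $s_1=1\diamond1\diamond\epsilon$ satisfy $s_0\rho=\mathrm{id}$ and $s_1d=\rho s_0-\mathrm{id}$. So the sequence is exact and stays exact under $-\diamond H$.

Its maps also commute with right multiplication by $\beta(R)$ on the last factor. By flatness, it stays exact under $-\otimes_\beta H$. Coassociativity now gives a commutative diagram with exact rows:
$$\begin{array}{ccccccc}
0&\to&B\otimes_\beta H&\to&(B\diamond H)\otimes_\beta H&\to&(B\diamond H\diamond H)\otimes_\beta H\\
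&&\downarrow{\scriptstyle\Lambda}&&\downarrow{\scriptstyle1\diamond\lambda}&&\downarrow{\scriptstyle1\diamond1\diamond\lambda}\\
0&\to&B\diamond H&\to&B\diamond H\diamond H&\to&B\diamond H\diamond H\diamond H .
\end{array}$$
The two right-hand vertical maps are bijective, hence so is $\Lambda$.

**Step 3: $\gamma$ is bijective.** Let $m:B\otimes_\beta H\to B$ be the right action. Since $\gamma(by)=\gamma(b)(1\otimes y)$, equation (16) gives $\gamma m=(\pi\diamond1)\Lambda$. The maps $\pi$ and $\Lambda$ are surjective, so $\gamma$ is surjective.

We claim that $m\Lambda^{-1}$ vanishes on $\ker(\pi\diamond1)$. By right exactness, this kernel is spanned by elements $by\otimes z$ with $\epsilon(y)=0$. Choose representatives
$$\Lambda^{-1}(b\otimes z)=b'\otimes z',\qquad\lambda^{-1}(y\otimes1)=y_+\otimes y_- .$$
By (17) and $\rho(b')I=0$,
$$\Lambda(b'y_+\otimes y_-z')=b'_0\,y_{+1}\otimes b'_1\,y_{+2}\,y_-z'=b'_0y\otimes b'_1z'=by\otimes z .$$
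Applying $u\otimes v\mapsto\alpha(\epsilon u)v$ to $\lambda(y_+\otimes y_-)=y\otimes1$ gives $y_+y_-=\alpha(\epsilon y)=0$. Hence $m\Lambda^{-1}(by\otimes z)=b'y_+y_-z'=0$, proving the claim.

If $\gamma(b)=0$, then $\rho(b)\in\ker(\pi\diamond1)$ by (16). Therefore $b=m\Lambda^{-1}\rho(b)=0$, and $\gamma$ is injective.

The anti-left statement is the left statement for the co-opposite bialgebroid and the twist $F^2\otimes F^1$. ∎

## 5. Proofs of Theorems A(2) and C

The link between antipodes and right module structures on the base is a known idea. See [KP] for Lie–Rinehart algebras and [A] for the interpretation through dualizing modules. We prove the version we need.

For a right $H$-module $\Omega$, an element $e\in\Omega$ and a left module $X$, write $[x]=e\otimes x\in\Omega\otimes_HX$.

**Lemma 5.1.** *Suppose $H$ is left Hopf and $R\to\Omega$, $r\mapsto e\beta(r)$, is bijective. Then for every left module $N$ the map*
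$$j_N:N\to\Omega\otimes_H(H\diamond N),\qquad n\mapsto[1\otimes n]$$
*is bijective.*

*Proof.* It is the composite
$$N\cong\Omega\otimes_\beta N\cong\Omega\otimes_H(H\otimes_\beta N)\cong\Omega\otimes_H(H\diamond N),$$
where the last map is induced by $\lambda\otimes_HN$. ∎

For a Hopf algebroid the lemma applies to $(\Omega_S,1)$. The pairing of §3.1 is a left inverse of $j_H$. Consequently
$$\langle\ ,\ \rangle:\Omega_S\otimes_H(H\diamond H)\to H\ \text{ is bijective, and }\ [h\otimes1]=[1\otimes Sh].\tag{18}$$

**Lemma 5.2.** *Let $H$ be a Hopf algebroid such that $H_F$ is left Hopf. If $r\mapsto a\cdot\beta_F(r)=V_a\triangleright r$ is bijective, then $V_a$ is invertible.*

*Proof.* Apply Lemma 5.1 to $H_F$ and $(\Omega_S,a)$. Together with $F^\#$ and (18), it gives bijections
$$H\to\Omega_S\otimes_H(H\diamond_FH)\to\Omega_S\otimes_H(H\diamond H)\to H .$$
The composite is $y\mapsto\langle a,F(1\otimes y)\rangle=V_ay$. So left multiplication by $V_a$ is bijective, and $V_a$ is a unit. ∎

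**Proof of Theorem A(2).** Let $S''=U^{-1}S(-)U$ be an antipode of $H_F$, and put $a=\epsilon(U)$. Then $H_F$ is left Hopf. The map $r\mapsto U\triangleright r$ is an isomorphism of right modules $\Omega_{S''}\to\Omega_S$ sending $1$ to $a$. Since $1\cdot\beta_F(r)=r$ in $\Omega_{S''}$, the map $r\mapsto a\cdot\beta_F(r)$ is bijective. By Lemma 5.2, $V_a$ is invertible.

By (18) for $(H_F,S'')$, we have $[h\otimes1]=[1\otimes S''h]$ in $\Omega_{S''}\otimes_H(H\diamond_FH)$. Apply the module isomorphism, then $F^\#$, then the pairing. The result is $S(h)V_a=V_aS''(h)$. ∎

**Proof of Theorem C(1).** A unit acts bijectively on $R$. The converse follows from Theorem B and Lemma 5.2. If $\beta_F=\beta$, then (10) gives $V_F\triangleright r=1\cdot\beta(r)=r$, so $V_F$ is invertible. ∎

**Proposition 5.3.** *Let $H$ be left and anti-left Hopf. Then $S\mapsto(\Omega_S,1)$ is a bijection from the bijective antipodes of $H$ to the isomorphism classes of pairs $(\Omega,e)$ for which $r\mapsto e\alpha(r)$ and $r\mapsto e\beta(r)$ are bijective.*

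*Proof.* The pair $(\Omega_S,1)$ has the stated property, since $1\cdot\alpha(r)=\theta(r)$ and $1\cdot\beta(r)=r$. By (18) and Lemma 5.1, its isomorphism class determines $S$.

Conversely, let $(\Omega,e)$ be given. By Lemma 5.1 and its co-opposite version, the maps $j_N$ and
$$j'_M:M\to\Omega\otimes_H(M\diamond H),\qquad m\mapsto[m\otimes1]$$
are bijective. Put $S=j_H^{-1}j'_H$. This is a linear bijection with $[h\otimes1]=[1\otimes Sh]$. Applying the module maps $H\to M$ and $H\to N$ that send $1$ to $m$ and $n$, we get
$$[hm\otimes n]=[m\otimes S(h)n]\quad\text{in }\Omega\otimes_H(M\diamond N).\tag{19}$$
Hence $[gh\otimes1]=[h\otimes Sg]=[1\otimes S(h)S(g)]$, so $S$ is an algebra anti-automorphism. Also $S\beta=\alpha$, because $\beta(r)\otimes1=1\otimes\alpha(r)$ in $H\diamond H$.

In $\Omega\otimes_H(H\diamond H\diamond H)$, two applications of (19) give each of the following lines:
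$$\begin{aligned}
j_{H\diamond H}\big(\Delta(Sh_1)(h_2\otimes1)\big)&=[h_1\otimes h_2\otimes1]=[1\otimes1\otimes Sh]=j_{H\diamond H}(1\otimes Sh),\\
j'_{H\diamond H}\big(\Delta(S^{-1}h_2)(1\otimes h_1)\big)&=[1\otimes h_1\otimes h_2]=[S^{-1}h\otimes1\otimes1]=j'_{H\diamond H}(S^{-1}h\otimes1).
\end{aligned}$$
So (6) holds, and $S$ is an antipode.

Finally, (19) with $M=H$, $m=1$ and $N=R$ reads $e\beta(r)h=e\beta(Sh\triangleright r)$. Thus $r\mapsto e\beta(r)$ is an isomorphism $(\Omega_S,1)\to(\Omega,e)$. ∎

**Proof of Theorem C(2) and C(3).** By Theorem B, $H_F$ is left and anti-left Hopf. Proposition 5.3 applied to $H_F$ is part 2.

For part 3, take $\Omega=\operatorname{Hom}_k(R,k)$ with the action $(\phi h)(s)=\phi(h\triangleright s)$. Let $e$ be a Frobenius form of $R_F$. Then $e\alpha_F(r)=e(r\star-)$ and $e\beta_F(r)=e(-\star r)$. Both maps $R\to\Omega$ are bijective by nondegeneracy, so part 2 applies. ∎

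## 6. Proof of Theorem D, and examples

Let $R=k^n$, with primitive idempotents $e_i$ and multiplication $m$. Let $H=M_n(k)$, with
$$\alpha(e_i)=\beta(e_i)=E_{ii},\qquad\Delta(E_{ij})=E_{ij}\otimes E_{ij},\qquad\epsilon(E_{ij})=e_i,\qquad S(E_{ij})=E_{ji}.$$
This is the Hopf algebroid of the pair groupoid on $n$ points, and $\triangleright$ is the usual action on $k^n$. It is $\alpha$-flat and $\beta$-flat because $R$ is semisimple.

Choose a basis of $A$ whose sum is $1_A$, and identify it with $e_1,\dots,e_n$. This gives a second multiplication $m_\star$ on $R$, with the same unit. Write $e_i\star e_j=\sum_lc_{ij}^le_l$ and put
$$F=\sum_{i,j,l}c_{ij}^l\,E_{li}\otimes E_{lj}.$$

**$F$ is a twist.** Identify $H\otimes H$ with $\operatorname{End}(R\otimes R)$. The right ideal generated by a family of operators consists of all operators whose image lies in the sum of their images. The images of the generators of $I$ span $\ker m$. Hence $I=\{X:mX=0\}$, and $X\mapsto mX$ identifies $H\diamond H$ with $\operatorname{Hom}(R^{\otimes2},R)$. Likewise $H\diamond H\diamond H\cong\operatorname{Hom}(R^{\otimes3},R)$.

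Under these identifications $\Delta(h)$ becomes $hm$ and $F$ becomes $m_\star$. Equation (1) becomes associativity of $\star$, and counitality becomes the unit law. Moreover $R_F=A$, $\alpha_F(r)=r\star-$ and $\beta_F(r)=-\star r$.

As before, $I_F=\{X:m_\star X=0\}$, and $X\mapsto m_\star X$ identifies $H\diamond_FH$ with $\operatorname{Hom}(R^{\otimes2},R)$. The map $F^\#$ becomes the identity, so $F$ is a twist. The bialgebroid $H_F$ is Lu's bialgebroid $\operatorname{End}_k(A)$ [L].

Since $m$ and $m_\star$ are both surjective, $m_\star=mT$ for some invertible $T\in H\otimes H$. So $F$ has an invertible representative $T$, with $I_F=T^{-1}I$. It is therefore also invertible in the exact formulation used in [Š].

**The equivalences.** For $a=\sum_la_le_l$, let $\phi_a$ be the linear form with $\phi_a(e_l)=a_l$. Then
$$V_a=\sum_{i,j,l}c_{ij}^l\,E_{il}\,\beta(a)\,E_{lj}=\big(\phi_a(e_i\star e_j)\big)_{i,j}.$$
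Thus $V_a$ is invertible exactly when $\phi_a$ is a Frobenius form of $A$. This proves $1\Leftrightarrow2$. Theorem A gives $2\Rightarrow3$, and $3\Rightarrow4$ follows from §2.3.

Assume 4. By the Skolem–Noether theorem, $S'(h)=U^{-1}h^{\mathsf T}U$ for an invertible matrix $U$. The nondegenerate form $b(x,y)=x^{\mathsf T}Uy$ satisfies $b(hx,y)=b(x,S'(h)y)$. Taking $h=\beta_F(r)$ gives $b(x\star r,y)=b(x,r\star y)$. So $A$ is Frobenius. ∎

**Example 6.1 (no antipode survives).** Let $A=k[x,y]/(x,y)^2$, with basis $e_1=x$, $e_2=y$, $e_3=1-x-y$. The twist of $M_3(k)$ is
$$F=E_{33}\otimes E_{33}+\sum_{i=1}^2\big(E_{ii}\otimes E_{i3}+E_{i3}\otimes E_{ii}-E_{i3}\otimes E_{i3}\big),$$
and
$$V_a=\begin{pmatrix}0&0&a_1\\0&0&a_2\\a_1&a_2&a_3-a_1-a_2\end{pmatrix}.$$
This matrix is singular for every $a$, over every field. So $V_F$ is not invertible, and $H_F$ has no antipode. It is nevertheless left and anti-left Hopf, by Theorem B.

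Every algebra of dimension at most two is Frobenius. By Theorem C(3), base dimension three is therefore the smallest possible for such an example under the hypotheses of Theorem C(2).

**Example 6.2 (the parameter $a$ is needed).** Suppose $\operatorname{char}k\ne2$. Let $A=k[x]/(x^2)$, with basis $e_1=\frac12+x$, $e_2=\frac12-x$. Then
$$V_F=\frac12\begin{pmatrix}1&1\\1&1\end{pmatrix},\qquad V_{e_1-e_2}=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
Škoda's theorem does not apply to this pair $(S,F)$, while Theorem A gives a bijective antipode of $H_F$.
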